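# A short proof that the Collins–Härtel–Thom resolution is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härtel proved by a long Gröbner basis computation that the free orthogonal quantum group algebra $A_o(n)$ has an explicit free bimodule resolution of length three. Bichon gave a second proof, by transport from $SL_q(2)$ along a monoidal equivalence. We give a short, self-contained proof over any field. The leading term of the generator $a_{ij}$ factors as $x_iy_j$, where $\sum x_i^2=\sum y_j^2=0$, and this reduces the hard part of the theorem to an elementary division argument.

## 1. Introduction

Let $k$ be a field and let $n\ge2$. The indices $i,j,p$ run from $1$ to $n$, and $\otimes$ means $\otimes_k$. Let $A=A_o(n)$ be the $k$-algebra generated by the entries of a matrix $a=(a_{ij})$, subject to
$$aa^t=a^ta=I.$$
Put $R=A\otimes A^{\mathrm{op}}$, so that left $R$-modules are $A$-bimodules.

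**Theorem.** *The sequence of $A$-bimodules*
$$0\longrightarrow Rf\xrightarrow{\ \Phi_3\ }\bigoplus_{i,j}Rf_{ij}\xrightarrow{\ \Phi_2\ }\bigoplus_{i,j}Re_{ij}\xrightarrow{\ \Phi_1\ }Re\xrightarrow{\ \Phi_0\ }A\longrightarrow0$$
*is exact. Here $f,f_{ij},e_{ij},e$ are free generators, and*
$$\begin{aligned}
\Phi_0(e)&=1, & \Phi_2(f_{ij})&=\sum_p(a_{ip}e_{jp}+e_{ip}a_{jp}),\\
\Phi_1(e_{ij})&=a_{ij}e-ea_{ij},\qquad & \Phi_3(f)&=\sum_if_{ii}-\sum_{i,j,p}a_{ip}f_{ij}a_{jp}.
\end{aligned}$$

### Previous proofs

For $n\ge3$ this is the main result of Härtel [Hä]. He constructs reduction systems for $A$ and for the graphs of $\Phi_1,\Phi_2,\Phi_3$, and resolves their overlaps one by one. Collins, Härtel and Thom [CHT] use the resulting resolution of the counit to prove Poincaré duality and, with a result of Vergnioux, the vanishing of the $\ell^2$-Betti numbers. The hard point is $\ker\Phi_2=\operatorname{im}\Phi_3$, and for it they refer to Härtel's computation.

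The simplest previous proof that I know is Bichon's [Bi2]. It is also the starting point of later work such as [BFGKT]. It has three ingredients:

1. The monoidal equivalence between the comodule categories of $A$ and $\mathcal O(SL_q(2))$ [Bi1]. This rests on Hopf bi-Galois theory [Sch] and a diamond lemma computation.
2. A theorem that transports free Yetter–Drinfeld resolutions along such an equivalence, with an identification of the transported maps.
3. A direct verification of exactness for $\mathcal O(SL_q(2))$.

Bichon's method also treats other bilinear forms and gives a Yetter–Drinfeld structure. These are not part of Härtel's theorem, and we do not consider them.

### What is new

The contribution is the proof in §§2–4. It covers every field and every $n\ge2$, and it quotes no result from the literature. It uses no Gröbner basis, no Hopf algebra structure, no representation theory of quantum groups and no reduction to $SL_q(2)$. It has two steps.

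* An explicit module of infinite words shows that $\operatorname{gr}A=\bigoplus_mS_m\otimes S_m$, where $S=k\langle x_1,\dots,x_n\rangle/(\sum x_p^2)$.
* Dividing once in each factor $S$ lowers the degree of any element of $\ker\Phi_2$ modulo $\operatorname{im}\Phi_3$.

Section 5 is not needed for the theorem. It deduces Härtel's complete reduction system and his Tor and Ext computation, the latter with a correction.

### Sources of ideas

The algebra $S$ is one of the regular algebras of dimension two studied by Zhang [Zh], and Lemma 1 is standard. The statement of Proposition 3 can also be deduced from Härtel's basis or, over $\mathbb C$, from Banica's work [Ba].

Up to normalization, the relations in Lemma 2 are those of a bi-Galois algebra of [Bi1], and formula (4) is modelled on the comultiplication maps between such algebras. Habbestad and Neshveyev [HN] realize these relations on a Fock space modulo compact operators, using Jones–Wenzl projections. Our infinite words are an elementary substitute that works in every characteristic. Step 3 of §4 is the usual argument with a universal derivation.

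## 2. A division lemma

Let
$$T=k\langle x_1,\dots,x_n\rangle,\qquad \omega=\sum_px_p^2,\qquad S=T/(\omega).$$
Write $T_m$ and $S_m$ for the homogeneous parts of degree $m$. They are zero for $m<0$.

**Lemma 1.**

(a) *If $s_1,\dots,s_n\in S_m$ and $\sum_is_ix_i=0$, then there is $s\in S_{m-1}$ with $s_i=sx_i$ for all $i$.*

(b) *Right multiplication by each $x_i$ is injective on $S$.*

*Proof.* (a) Lift the $s_i$ to $T_m$. In $T$ we can write $\sum_i s_ix_i=s\omega+\sum_i r_ix_i$ with $s\in T_{m-1}$ and $r_i\in(\omega)$. Comparing the words that end in $x_i$ gives $s_i=sx_i+r_i$.

(b) Let $s\in S_m$ and $sx_i=0$. By (a), there is $s'\in S_{m-1}$ with $s=s'x_i$ and $s'x_j=0$ for all $j\ne i$. Such a $j$ exists because $n\ge2$. By induction on $m$ we get $s'=0$, so $s=0$. ∎

Both statements remain true for $S\otimes B$, where $B$ is any vector space: choose a basis of $B$.

## 3. Leading terms in $A$

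Extending the field $k$ affects neither the Theorem nor Proposition 3 below. In proving them, we may therefore assume that there is $q\in k^\times$ with
$$q+q^{-1}=n.$$

**Lemma 2.** *There is a left $S$-module $M$, with $k$-linear operators $\partial_1,\dots,\partial_n$, such that each map $S_m\to\operatorname{End}_k(M)$ is injective and*
$$\partial_ix_j+q\,x_i\partial_j=\delta_{ij},\tag{1}$$
$$\sum_px_p\partial_p=1,\qquad\sum_p\partial_px_p=q^{-1},\qquad\sum_p\partial_p^2=0.\tag{2}$$

*Proof.* Let $W$ be the vector space whose basis is the set of infinite words $w=x_{j_1}x_{j_2}\cdots$ in which $j_r=j_{r+1}$ for only finitely many $r$. The algebra $T$ acts on $W$ by concatenation on the left, and $W=\sum_jx_jW$.

To define $\partial_iw$, prefix the letter $x_i$ and then delete a pair of equal adjacent letters in all possible ways, with weights. Precisely, put $j_0=i$ and
$$\partial_iw=\sum_{r\ge0,\ j_r=j_{r+1}}(-q)^r\,x_{j_0}\cdots x_{j_{r-1}}\,x_{j_{r+2}}x_{j_{r+3}}\cdots .$$
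This is a finite sum of basis words. In $\partial_i(x_jw)$, the term $r=0$ contributes $\delta_{ij}w$ and the other terms contribute $-q\,x_i\partial_jw$. So (1) holds on $W$.

Put $N=\sum_px_p\partial_p$. From (1) we obtain
$$Nx_j=x_j-q\,\omega\partial_j,\qquad\sum_p\partial_px_p=n-qN.\tag{3}$$
Since $1-qn+q^2=0$, equations (1) and (3) give
$$\partial_i\,\omega x_j=x_ix_j-q\,x_i(n-qN)x_j=-q^3x_i\,\omega\,\partial_j .$$
Thus $\partial_i(\omega W)\subseteq T\omega W$. By (1) and induction on $m$, we get $\partial_i(T_m\omega W)\subseteq T\omega W$ for all $m$. So the $\partial_i$ act on the $S$-module
$$M=W/T\omega W.$$

On $M=\sum_jx_jM$ we have $\omega=0$. Hence (3) gives $N=1$ and $\sum_p\partial_px_p=n-q=q^{-1}$. Then $\sum_p\partial_p^2x_j=\partial_j-q\sum_p\partial_px_p\partial_j=0$. This proves (2).

Finally, suppose that $s\in T_m$ acts as zero on $M$. Then $s\,x_1x_2x_1x_2\cdots$ is a finite sum of terms $v\omega w$, with $v\in T$ homogeneous and $w\in W$. Truncate every word in this equation to its first $m+2\ell$ letters, with $\ell$ so large that all these occurrences of $\omega$ are retained. We obtain $s(x_1x_2)^\ell\in(\omega)$. By Lemma 1(b), $s=0$ in $S$. ∎

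Let $A_m\subseteq A$ be the span of the products of at most $m$ generators, with $A_m=0$ for $m<0$.

**Proposition 3.** *For every $m\ge0$ there is a linear isomorphism*
$$\theta_m:S_m\otimes S_m\to A_m/A_{m-1},\qquad x_{i_1}\cdots x_{i_m}\otimes x_{j_1}\cdots x_{j_m}\mapsto a_{i_1j_1}\cdots a_{i_mj_m}.$$

*Proof.* The formula defines a surjection from $T_m\otimes T_m$. An occurrence of $\omega$ in either tensor factor produces a factor $\sum_pa_{pi}a_{pj}$ or $\sum_pa_{ip}a_{jp}$. This factor is a scalar, so the product lies in $A_{m-2}$. Hence $\theta_m$ is well defined and surjective.

For injectivity, let $\tau$ be a central variable and put
$$u_{ij}=\tau\,x_i\otimes x_j+q\tau^{-1}\,\partial_i\otimes\partial_j\ \in\ \bigl(\operatorname{End}_k(M)\otimes\operatorname{End}_k(M)\bigr)[\tau^{\pm1}].\tag{4}$$
Using $\omega=0$, then (2), then (1), we find
$$\sum_pu_{ip}u_{jp}=(q\,x_i\partial_j+\partial_ix_j)\otimes1=\delta_{ij}.$$
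Exchanging the tensor factors gives $\sum_pu_{pi}u_{pj}=\delta_{ij}$. So $a_{ij}\mapsto u_{ij}$ defines an algebra homomorphism on $A$. Taking the coefficient of $\tau^m$ gives a linear map
$$A_m/A_{m-1}\to\operatorname{End}_k(M)\otimes\operatorname{End}_k(M).$$
Its composite with $\theta_m$ is the tensor square of the injection $S_m\to\operatorname{End}_k(M)$. Hence $\theta_m$ is injective. ∎

## 4. Proof of the Theorem

In $R$, write $a_{ij}$ for $a_{ij}\otimes1$ and $b_{ij}$ for $1\otimes a_{ij}$. The entries of $a$ commute with those of $b$, and $bb^t=b^tb=I$. Identify the two middle modules with $M_n(R)$ by taking coefficients. The maps become
$$\Phi_3(z)=z(I-ab^t),\qquad\Phi_2(X)=X^ta+Xb,\qquad\Phi_1(X)=\sum_{i,j}X_{ij}(a_{ij}-b_{ij}).\tag{5}$$
In particular,
$$\Phi_2\Phi_3(1)=(I-ba^t)a+(I-ab^t)b=0.$$

Filter $R$ by $R_m=A_m\otimes A^{\mathrm{op}}$, so that $b_{ij}\in R_0$. Proposition 3 gives identifications, compatible with multiplication,
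$$R_m/R_{m-1}=S_m\otimes S_m\otimes A^{\mathrm{op}}\ \subseteq\ S\otimes S\otimes A^{\mathrm{op}}.$$
Write $x_i$ for the generators of the first copy of $S$ and $y_j$ for those of the second. The $x_i$ commute with the $y_j$, and Lemma 1 applies to each family. The class of $a_{ij}$ in $R_1/R_0$ is $x_iy_j$.

**Step 1: $\Phi_3$ is injective.** Let $z\in R_m$ and $\Phi_3(z)=0$. Then $za=zb$, so $za_{11}\in R_m$. The class $\bar z\in R_m/R_{m-1}$ therefore satisfies $\bar zx_1y_1=0$. By Lemma 1(b), $z\in R_{m-1}$. By induction, $z=0$.

**Step 2: $\ker\Phi_2\subseteq\operatorname{im}\Phi_3$.** Let $X\in M_n(R_m)$ satisfy $X^ta+Xb=0$. We use induction on $m$, the case $m=-1$ being trivial. Put $Y=Xb=-X^ta$, which lies in $M_n(R_m)$. Then
$$(Ya^t)_{i1}=-X_{1i},\qquad (Y^ta)_{j1}=\sum_{i,p}X_{ip}a_{i1}b_{pj}=-\sum_pY_{p1}b_{pj}.$$
These elements lie in $R_m$, so their classes in $R_{m+1}/R_m$ vanish. For the classes $\bar Y_{ij}\in R_m/R_{m-1}$, this says
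$$\sum_j\bar Y_{ij}\,y_j\,x_1=0,\qquad\sum_i\bar Y_{ij}\,x_i\,y_1=0.$$

Now apply Lemma 1. Cancelling $x_1$ in the first equation and using (a), we get $\bar Y_{ij}=s_iy_j$ with $s_i\in S_m\otimes S_{m-1}\otimes A^{\mathrm{op}}$. Substitute this in the second equation and cancel $y_jy_1$. This gives $\sum_is_ix_i=0$, so $s_i=sx_i$. Thus
$$\bar Y_{ij}=s\,x_iy_j\qquad\text{for some }s\in S_{m-1}\otimes S_{m-1}\otimes A^{\mathrm{op}}.$$
Lift $s$ to $z\in R_{m-1}$. Then $Y-za$ has entries in $R_{m-1}$, and hence so does
$$X+\Phi_3(z)=(Y-za)b^t+zI.$$
This matrix is in $\ker\Phi_2$. By induction it is in $\operatorname{im}\Phi_3$, and therefore so is $X$.

**Step 3: the remaining positions.** Clearly $\Phi_0$ is onto and $\Phi_0\Phi_1=0$. Also
$$\Phi_1\Phi_2(f_{ij})=\sum_p(a_{ip}a_{jp}e-ea_{ip}a_{jp})=0.$$
So $\Phi_1$ induces a bimodule map $\varphi:C\to Re$, where $C=\operatorname{coker}\Phi_2$.

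In $C$, the matrix $E=(e_{ij})$ satisfies $aE^t+Ea^t=0$. Multiplying by $a^t$ on the left and $a$ on the right gives $E^ta+a^tE=0$. These are the derivatives of the defining relations of $A$. Hence there is a derivation $d:A\to C$ with $d(a_{ij})=e_{ij}$. We have $\varphi(dg)=ge-eg$ for all $g\in A$, since both sides are derivations and they agree on the generators.

Define a linear map $\eta:Re\to C$ by $\eta(geh)=(dg)h$ for $g,h\in A$. Then
$$\eta\varphi(ge_{ij}h)=d(ga_{ij})h-(dg)a_{ij}h=ge_{ij}h,\qquad \varphi\eta(v)=v-e\,\Phi_0(v)\quad(v\in Re).$$
The first identity shows that $\varphi$ is injective, that is, $\ker\Phi_1=\operatorname{im}\Phi_2$. The second shows that $\ker\Phi_0=\operatorname{im}\Phi_1$. The Theorem is proved. ∎

## 5. Consequences

### Resolutions of modules, Tor and Ext

All terms of the exact sequence are free right $A$-modules, so it splits as a sequence of right modules. Applying $-\otimes_AV$ therefore gives a free resolution of any left $A$-module $V$.

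An orthogonal matrix $\Lambda\in M_n(k)$ defines a one-dimensional module $k_\Lambda$ through $a\mapsto\Lambda$. We obtain an exact sequence
$$0\to A\to A^{n^2}\to A^{n^2}\to A\to k_\Lambda\to0,$$
whose differentials are given by (5) with $b=\Lambda$. For $\Lambda=I$ this is the resolution of the counit in [CHT], up to the sign of the first map.

**Corollary 4.** *Let $\Lambda,\Omega\in M_n(k)$ be orthogonal, and put*
$$G=\Omega\Lambda^t,\qquad\kappa=\dim\{X\in M_n(k):X+X^tG=0\}.$$
*The spaces $\operatorname{Tor}^A_m(k_\Omega,k_\Lambda)$ and $\operatorname{Ext}_A^m(k_\Lambda,k_\Omega)$ vanish for $m>3$. For $m=0,1,2,3$, their dimensions are*
$$(1,\kappa,\kappa,1)\ \text{ if }\Omega=\Lambda,\qquad(0,\kappa-1,\kappa-1,0)\ \text{ if }\Omega\neq\Lambda.$$
*If $G$ is diagonalizable over $\bar k$, with eigenvalues $r_1,\dots,r_n$, then*
$$\kappa=\#\{i:r_i=-1\}+\#\{(i,j):i<j,\ r_ir_j=1\}.\tag{6}$$

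*Proof.* Tor is the homology of the complex $k\to M_n(k)\to M_n(k)\to k$ given by (5) with $a=\Omega$ and $b=\Lambda$. Ext is the cohomology of its dual. The middle map has a kernel of dimension $\kappa$. The outer maps have rank $0$ if $\Omega=\Lambda$, and rank $1$ otherwise.

If $P^{-1}GP$ is diagonal, the substitution $X'=P^tXP$ turns $X+X^tG=0$ into the equations $X'_{ij}+r_jX'_{ji}=0$. These give (6). ∎

The table in [Hä] uses (6) without assuming that $G$ is diagonalizable, but some such hypothesis is needed. Let $G\in O_3(\mathbb C)$ be unipotent with a single Jordan block. Every solution of $X+X^tG=0$ satisfies $X=G^tXG$, so it lies in the three-dimensional commutant of $G$. Since $I$ is not a solution, $\kappa\le2$, whereas (6) would give $3$. Also, the value $\kappa=n(n-1)/2$ for $G=I$ requires $\operatorname{char}k\ne2$.

### Härtel's reduction system

Put $Z_{ij}=\delta_{ij}-\sum_{p\ge2}a_{ip}a_{jp}$. Härtel's rules on the free algebra are
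$$a_{i1}a_{j1}\to Z_{ij},\qquad a_{i1}a_{j2}a_{l2}\to a_{i1}\Bigl(\delta_{jl}-\sum_{p\ge3}a_{jp}a_{lp}\Bigr)-Z_{ij}a_{l1}\qquad(1\le i,j,l\le n),$$
together with the rules obtained by exchanging the two indices of every generator.

**Corollary 5.** *This reduction system is complete: reduction terminates, and the irreducible monomials form a basis of $A$.*

*Proof.* The rules hold in $A$ and include its defining relations. They decrease the length-lexicographic order with $a_{11}>a_{12}>\dots>a_{nn}$. So reduction terminates, and the irreducible monomials of length at most $m$ span $A_m$. It remains to count them.

Call a word in $1,\dots,n$ *good* if it contains neither $11$ nor $122$ as a block of consecutive letters. The monomial $a_{i_1j_1}\cdots a_{i_mj_m}$ is irreducible exactly when $i_1\cdots i_m$ and $j_1\cdots j_m$ are both good.

Let $w_m$ be the number of good words of length $m$, and let $c_m$ be the number of these that begin with $1$ or $22$. Then $w_0=1$ and $c_0=w_{-1}=0$. Prefixing letters gives, for $m\ge1$,
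$$w_m=nw_{m-1}-c_{m-1},\qquad c_m=(w_{m-1}-c_{m-1})+w_{m-2}.$$
By induction $c_m=w_{m-1}$, so $w_m=nw_{m-1}-w_{m-2}$.

Lemma 1 gives exact sequences $0\to S_{m-2}\to S_{m-1}^{\,n}\to S_m\to0$ for $m\ge1$. Hence $\dim S_m=w_m$. By Proposition 3, $\dim A_m=\sum_{r\le m}w_r^2$, which is the size of our spanning set. That set is therefore a basis. ∎
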